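\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}
\newcommand{\kk}{\mathfrak k}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[BCP up to biLipschitz equivalence]{Besicovitch Covering Property on graded groups up to biLipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne and Rigot determined the graded groups that carry a continuous homogeneous quasi-distance with the Besicovitch Covering Property (BCP). We solve the corresponding problem for distances with no symmetry at all. A homogeneous group is biLipschitz equivalent to a metric space with BCP if and only if its degree-one layer $V_1$ commutes with the ideal generated by $[V_1,\g]$. In particular, on a stratified group of step at least $3$, BCP fails for every distance in the biLipschitz class, and so does the differentiation theorem for some measure. We also show that the criterion of Le Donne and Rigot holds for all left-invariant quasi-distances in the biLipschitz class, without continuity or homogeneity. These results answer three of their questions. Finally, a compact equiregular sub-Riemannian manifold is biLipschitz equivalent to a metric space with BCP exactly when its step is at most $2$.
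\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Besicovitch's covering theorem \cite{Bes} is the reason why arbitrary measures, doubling or not, can be differentiated in Euclidean spaces. Whether it holds in a given metric space depends on the exact shape of the balls. In most applications, however, the distance matters only up to biLipschitz equivalence. One therefore wants to know which biLipschitz classes contain a distance for which the theorem holds. We settle this for all homogeneous groups.

A quasi-metric space has the \emph{Besicovitch Covering Property} (BCP) if there is $N$ with the following property: whenever each point of a bounded set is the center of a ball in a given family of closed balls, some countable subfamily covers the set with multiplicity at most $N$. Its weak version, WBCP, is recalled in Section~\ref{s:bcp}. The \emph{differentiation theorem} holds for a measure $\mu$ if, for each $f\in L^1_{\rm loc}(\mu)$, the $\mu$-averages of $f$ on the balls $B(x,r)$ tend to $f(x)$ as $r\to0$ for $\mu$-a.e.\ $x$.

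A \emph{graded group} is a connected, simply connected Lie group $G$ with a decomposition $\g=\bigoplus_{t>0}V_t$ of its Lie algebra such that $[V_s,V_t]\subset V_{s+t}$. The dilation $\delta_\lambda$ is the automorphism that acts on $V_t$ by $\lambda^t$. A quasi-distance is \emph{homogeneous} if it is left-invariant and each $\delta_\lambda$ multiplies it by $\lambda$. The homogeneous quasi-distances all lie in one biLipschitz class. We call a distance or quasi-distance \emph{admissible} if it belongs to that class. The group is \emph{homogeneous} if $V_t=\{0\}$ for $t<1$, and \emph{stratified} if $V_1$ generates $\g$. It has \emph{commuting different layers} if $[V_s,V_t]=\{0\}$ for $s\ne t$.

The main theorem of Le Donne and Rigot \cite[Theorem~1.2]{LR} states that a graded group has a continuous homogeneous quasi-distance with BCP if and only if it has commuting different layers. On a homogeneous group this quasi-distance can be taken to be a distance. In \cite[Section~8]{LR} they raise the following questions, among others. If two different layers do not commute, can BCP hold for an admissible distance? Can it hold for a left-invariant admissible quasi-distance? Is there any metric space of finite topological dimension whose biLipschitz class contains no distance with BCP?

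The first question is governed by a different algebraic condition.

\begin{definition}
For a homogeneous group $G$, we denote by $\ii$ the ideal of $\g$ generated by $[V_1,\g]$.
\end{definition}

\begin{theorem}\label{t:main}
For a homogeneous group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $[V_1,\ii]=\{0\}$.
\item[(ii)] Some admissible distance on $G$ satisfies BCP.
\item[(iii)] For some admissible distance on $G$, the differentiation theorem holds for all locally finite Borel measures.
\item[(iv)] Some subset of $G$ of positive outer Haar measure has a biLipschitz embedding into a metric space with WBCP.
\end{enumerate}
\end{theorem}

In a stratified group $\ii=[\g,\g]$, which gives the next statement.

\begin{corollary}\label{c:strat}
A stratified group is biLipschitz equivalent to a metric space with BCP if and only if its step is at most $2$.
\end{corollary}

By (iv), a closed ball in the Engel group answers the third question. It is compact and doubling, has topological dimension $4$, and is not biLipschitz equivalent to any metric space with BCP. The second question is answered by the following theorem, which removes both continuity and dilation invariance from \cite[Theorem~1.2]{LR}.

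\begin{theorem}\label{t:inv}
A graded group has a left-invariant admissible quasi-distance with BCP if and only if it has commuting different layers. For a homogeneous group, this is also equivalent to the existence of a left-invariant admissible distance for which the differentiation theorem holds for all locally finite Borel measures.
\end{theorem}

Since Theorem~\ref{t:main} assumes no symmetry, it passes to manifolds.

\begin{theorem}\label{t:sr}
For a compact connected equiregular sub-Riemannian manifold $(M,d_M)$ the following are equivalent: the step is at most $2$; some distance biLipschitz equivalent to $d_M$ satisfies BCP; for some distance biLipschitz equivalent to $d_M$, the differentiation theorem holds for all finite Borel measures.
\end{theorem}

Let us compare with earlier work. On the Heisenberg group, BCP fails for the Kor\'anyi distance \cite{KR,SW} and for the sub-Riemannian distance \cite{Rig}. It holds for other homogeneous distances \cite{LR17}, and Golo and Rigot \cite{GR} gave necessary conditions and sufficient conditions on their unit balls. Some classes of homogeneous quasi-distances in step at least $3$ were excluded in \cite{LR16}. In \cite{LR} the negative result covers all continuous left-invariant quasi-distances that are self-similar under one dilation; these are admissible, so Theorem~\ref{t:inv} contains that result. It is also shown there that the sub-Riemannian distance of a non-Riemannian manifold fails the differentiation theorem for some measure. Dobronravov \cite{Dob} recently determined which $\ell^p$-type distances on parabolic space have BCP. BCP can be destroyed by an arbitrarily small biLipschitz change of any non-discrete metric space \cite{Pre,LR17}. We know of no earlier example of a doubling space in which it cannot be restored by a biLipschitz change.

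Both negative results come from one mechanism. Consider Besicovitch families whose centers lie ahead of their common point in a direction $X$. If such a family cannot be enlarged, then a point can step forward without moving away from a given distant point ahead of it. Two points can thus take turns in advancing, and their distance never increases. This is impossible if they follow diverging $X$-lines. For left-invariant quasi-distances this can be carried out literally, as a discrete substitute for the flow lines in \cite[Section~5.1]{LR}. Without invariance, we use an induction over the compact set of all distances with a given biLipschitz constant, and we differentiate suitable infimal convolutions.

For the positive result we start from an Assouad embedding of $G/\exp\ii$ and add the coordinates of $\ii$ one at a time. They are measured in frames that vary only on Cantor sets, and the Cantor sets attached to different scales are far apart.

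Sections~\ref{s:prelim} and~\ref{s:bcp} contain preliminaries. The construction is in Section~\ref{s:pos} and the obstructions are in Section~\ref{s:neg}. The proofs of Theorems~\ref{t:main} and~\ref{t:inv} are completed in Section~\ref{s:diff}, and Theorem~\ref{t:sr} is proved in Section~\ref{s:sr}.

\section{Preliminaries on graded groups}\label{s:prelim}

\subsection{Conventions}
We use the following standard facts, see \cite{FS,HS} and \cite[Section~2]{LR}. A graded group is nilpotent and $\exp$ is a diffeomorphism. Continuous homogeneous quasi-distances exist. We fix one, $d_0$, which we take to be a distance when $G$ is homogeneous, and we put $\|g\|=d_0(e,g)$. If $g_i$ are exponential coordinates in a basis of vectors of degrees $t_i$, then $\|g\|\approx\sum|g_i|^{1/t_i}$. Haar measure is bi-invariant and doubling. Here $A\lesssim A'$ means $A\le CA'$ with $C$ independent of the points involved, and $\approx$ means that both inequalities hold.

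Suppose that $X,Y\in\g$ and $[X,Y]\ne0$. Then $\tau\mapsto e^{-\tau\ad X}Y$ is a non-constant polynomial that never vanishes. Hence the function
\begin{equation}\label{e:phi}
\varphi(\tau):=d_0\big(\exp(\tau X),\exp(Y)\exp(\tau X)\big)=\|\exp(e^{-\tau\ad X}Y)\|
\end{equation}
is continuous and positive, and tends to $\infty$ as $\tau\to\infty$.

\subsection{Differentiability of Lipschitz functions}\label{ss:diff}
In this subsection $G$ is homogeneous. For stratified groups, Proposition~\ref{p:pansu} below is a case of Pansu's theorem \cite{Pan}. In general we need one more lemma.

\begin{lemma}\label{l:ideal}
Let $u:G\to\R$ be Lipschitz. The Lie algebra $\kk$ of the closed subgroup $K=\{k;\ u(gk)=u(g)\text{ for all }g\}$ is an ideal.
\end{lemma}

\begin{proof}
Put $\omega(h)=\sup_g|u(gh)-u(g)|$. This function is symmetric and subadditive, and $\omega(h)\lesssim\|h\|$. So it is continuous and constant on cosets of $K$, and its zero set is $K$.

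Suppose that the normalizer $\nn$ of $\kk$ is not $\g$. By nilpotency there is $W\notin\nn$ with $[W,\nn]\subset\nn$. Choose $Z\in\kk$ with $[W,Z]\notin\kk$. For $t\in\R$ the elements
\[
h_\eps=\exp(\eps W)\exp(tZ/\eps)\exp(-\eps W)=\exp\big(t\eps^{-1}e^{\eps\ad W}Z\big)
\]
lie in $\exp\nn$, and $\omega(h_\eps)\le2\omega(\exp\eps W)\to0$ as $\eps\to0$. In the Lie group $\exp\nn/\exp\kk$ they converge to the class of $\exp(t[W,Z])$. Since $\omega$ induces a continuous function on that group, $\exp(t[W,Z])\in K$ for all $t$. This contradicts the choice of $Z$.
\end{proof}

Fix $X\in V_1\setminus\{0\}$. Choose a linear form on $\g$ that equals $1$ at $X$ and vanishes on $V_t$ for $t>1$. It defines a homomorphism $\xi:G\to\R$ with $\xi\circ\delta_\lambda=\lambda\xi$. The set
\[
S:=\exp(\R X\oplus\ii)
\]
is a closed normal subgroup, invariant under dilations. We write $Xf(x)=\frac{d}{dt}f(x\exp tX)|_{t=0}$.

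\begin{proposition}\label{p:pansu}
If $f:G\to\R$ is locally Lipschitz, then for a.e.\ $x$
\[
f(xh)=f(x)+Xf(x)\,\xi(h)+o(\|h\|)\qquad\text{as }h\to e\text{ in }S.
\]
\end{proposition}

\begin{proof}
Let $X=X_1,\dots,X_r$ be a basis of $V_1$. The functions $t\mapsto f(g\exp tX_i)$ are locally Lipschitz. By Fubini's theorem the derivatives $X_if$ exist a.e., and they are locally bounded. Let $x$ be a Lebesgue point of all of them, and put $f_\lambda(g)=(f(x\delta_\lambda g)-f(x))/\lambda$. As $\lambda\to0$, $X_if_\lambda$ tends to the constant $X_if(x)$ in $L^1_{\rm loc}$.

Every sequence $\lambda\to0$ has a subsequence along which $f_\lambda$ converges locally uniformly to a Lipschitz function $f_0$. Integrating along lines gives $f_0(g\exp tX_i)=f_0(g)+tX_if(x)$ for all $g$ and $t$. Let $\ell:G\to\R$ be the homomorphism whose differential sends $X_i$ to $X_if(x)$ and vanishes on the other layers. Then $f_0-\ell$ is Lipschitz and right-invariant under $\exp(\R X_i)$ for each $i$. By Lemma~\ref{l:ideal} it is right-invariant under $S$. Hence $f_0=\ell=Xf(x)\,\xi$ on $S$, whatever the subsequence. So $f_\lambda\to Xf(x)\,\xi$ uniformly on the unit sphere of $S$.
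\end{proof}

\section{Besicovitch Covering Property}\label{s:bcp}

\subsection{BCP and WBCP}
A \emph{family of Besicovitch balls} is a finite family of balls with a common point, none of which contains the center of another. WBCP means that these families have bounded cardinality. BCP implies WBCP, and the two are equivalent in doubling quasi-metric spaces \cite[Proposition~3.7]{LR}. In particular they are equivalent for admissible quasi-distances.

Let $\rho$ be any symmetric non-negative function of two points. A \emph{configuration} of size $n\ge2$ for $\rho$ is a tuple $(x;q_1,\dots,q_n)$ such that
\[
\rho(q_i,q_j)>\max\{\rho(x,q_i),\rho(x,q_j)\}\qquad\text{for }i\ne j.
\]
We say that $\rho$ has WBCP if its configurations have bounded size. For a quasi-distance this agrees with the previous definition: consider the balls $B(q_i,\rho(x,q_i))$.

\subsection{Preserving WBCP}
The next two lemmas adapt arguments from Theorem~3.16, Proposition~6.1 and Section~7.2 of \cite{LR}.

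\begin{lemma}\label{l:max}
If $\rho$ and $\rho'$ have WBCP, then so does $\max(\rho,\rho')$.
\end{lemma}

\begin{proof}
In a configuration for the maximum, color each pair $\{q_i,q_j\}$ by a function that attains the maximum on it. A monochromatic subfamily is a configuration for that function. Apply Ramsey's theorem.
\end{proof}

We say that a homogeneous group $G$ is \emph{tangent} to a metric space $(M,d_M)$ at $z$ if there are $\lambda_i\to0$ and maps $\psi_i:G\to M$ with $\psi_i(e)=z$ and $d_M(\psi_i(g),\psi_i(h))/\lambda_i\to d_0(g,h)$ for all $g,h$.

\begin{lemma}\label{l:blow}
Let $(M,d_M)$ carry a doubling measure, let $E\subset M$, and let $G$ be tangent to $M$ at a density point $z$ of $\overline E$. Let $d$ be a distance on $E$, biLipschitz equivalent to $d_M$, whose configurations of sufficiently small diameter have bounded size. Then $G$ has an admissible distance $d_\infty$ with WBCP. If $M=G$ and $d$ is the restriction of a left-invariant admissible distance, then $d_\infty$ can be taken left-invariant.
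\end{lemma}

\begin{proof}
By density and doubling, there are points $\phi_i(g)\in E$ such that $d_M(\phi_i(g),\psi_i(g))=o(\lambda_i)$ for each $g$. Let $d_\infty(g,h)$ be the limit of $d(\phi_i(g),\phi_i(h))/\lambda_i$ along a non-principal ultrafilter. This is an admissible distance. A configuration for $d_\infty$ is defined by finitely many strict inequalities. Hence, for arbitrarily large $i$, its image under $\phi_i$ is a configuration for $d$ of diameter $O(\lambda_i)$. This bounds its size. For the last assertion take $\psi_i(g)=z\delta_{\lambda_i}g$. Then $d_\infty(g,h)$ is the limit of $d(\delta_{\lambda_i}g,\delta_{\lambda_i}h)/\lambda_i$.
\end{proof}

\section{Homogeneous groups with $[V_1,\ii]=\{0\}$}\label{s:pos}

\begin{theorem}\label{t:pos}
A homogeneous group with $[V_1,\ii]=\{0\}$ has an admissible distance with BCP.
\end{theorem}

We first construct auxiliary measures on snowflaked spaces. With them we define functions $\rho_0\le\dots\le\rho_m$, the last of which is comparable to $d_0$. We then show that each $\rho_k$ has WBCP, and that a weighted maximum of them is a distance.

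\subsection{Measures that are locally constant at most scales}
The idea of keeping apart the boundaries that occur at different scales goes back to Nagata \cite{Nag}. On a snowflake it can be combined with a Lipschitz bound. For measures, $\|\cdot\|$ denotes total variation.

\begin{lemma}\label{l:mu}
Let $(B,d_B)$ be a metric space with a map $\Psi:B\to\R^D$ such that $|\Psi(b)-\Psi(b')|\approx d_B(b,b')^\beta$, where $\beta>1$. There are $C>1$ and finitely supported probability measures $\mu_{b,r}$ on $B$, for $b\in B$ and $r\ge0$, such that:
\begin{enumerate}
\item[(a)] $\mu_{b,r}$ is supported within distance $Cr$ of $b$;
\item[(b)] $r\|\mu_{b,r}-\mu_{b',r}\|\le Cd_B(b,b')$ and $\max(r,r')\|\mu_{b,r}-\mu_{b,r'}\|\le C|r-r'|$;
\item[(c)] for all $b,b'$, the set of $r>Cd_B(b,b')$ with $\mu_{b,r}\ne\mu_{b',r}$ is covered by $D$ intervals of the form $[t,Ct]$.
\end{enumerate}
\end{lemma}

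\begin{proof}
Take an integer $M\ge5$ with $\log(M-3)/\log M\ge1/\beta$. Let $K\subset[1/M,2/M]$ be the set of numbers whose first digit in base $M$ is $1$ and whose later digits lie in $\{3,\dots,M-1\}$. Choosing the later digits independently and uniformly gives a probability measure on $K$. Its distribution function $\theta$ is $1/\beta$-H\"older. Put $K_j=M^j(K+\Z)$ for $j\in\Z$. If $i<j$, then $M^{-i}K_j\subset\Z+[3/M,1]$, so
\begin{equation}\label{e:sep}
\dist(K_i,K_j)\ge M^{i-1}.
\end{equation}

For $t=n+\tau$ with $n\in\Z$ and $\tau\in[0,1]$, let $\pi_t$ be the measure with mass $1-\theta(\tau)$ at $n$ and mass $\theta(\tau)$ at $n+1$. The map $t\mapsto\pi_t$ is $1/\beta$-H\"older, and locally constant off $K+\Z$. For $z\in\Z^D$ choose $b_{j,z}\in B$ with
\[
|\Psi(b_{j,z})-M^jz|\le\dist(M^jz,\Psi(B))+M^j.
\]
Put $t_j=M^{j/\beta}$. Let $\mu_{b,t_j}$ be the image of $\bigotimes_{i=1}^D\pi_{M^{-j}\Psi_i(b)}$ under $z\mapsto b_{j,z}$. Interpolate affinely in $r$ on each $[t_j,t_{j+1}]$, and let $\mu_{b,0}$ be the Dirac mass at $b$.

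Points $b'$ in the support of $\mu_{b,t_j}$ satisfy $|\Psi(b')-\Psi(b)|\lesssim M^j$, which gives (a). The H\"older bound gives $\|\mu_{b,t_j}-\mu_{b',t_j}\|\lesssim d_B(b,b')/t_j$. The $r$-derivative of $\mu_{b,r}$ has norm $\lesssim1/r$, and all differences have norm at most $2$. These facts give (b).

If $\mu_{b,t_j}\ne\mu_{b',t_j}$, then for some $i$ the segment from $\Psi_i(b)$ to $\Psi_i(b')$ meets $K_j$. By \eqref{e:sep}, each segment meets at most one of the sets $K_j$ with $M^{j-1}>|\Psi(b)-\Psi(b')|$. The corresponding intervals $[t_{j-1},t_{j+1}]$ give (c).
\end{proof}

\subsection{The functions $\rho_k$}
Assume $[V_1,\ii]=\{0\}$. The ideal generated by $V_1$ is $V_1\oplus\ii$. The centralizer of $\ii$ is an ideal containing $V_1$, so it contains $V_1\oplus\ii$. Thus $\ii$ is Abelian, and the adjoint action of $G$ on $\ii$ factors through the projection
\[
b:G\to B:=G/\exp(V_1\oplus\ii).
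\]
Since $V_1$ is central modulo $\ii$, the graded group $\bar G=G/\exp\ii$ is the product $V_1\times B$.

Let $d_B$ be a homogeneous distance on $B$. All degrees of $B$ are at least some $\beta_0>1$. Dividing them by $\beta_0$, we see that $d_B^{\beta_0}$ is comparable to a doubling distance. Assouad's theorem \cite{Ass} says that any power in $(0,1)$ of a doubling distance has a biLipschitz embedding into a Euclidean space. So for every $\beta\in(0,\beta_0)$ there is $\Psi$ with $|\Psi(b)-\Psi(b')|\approx d_B(b,b')^\beta$. Taking $\beta>1$, we get the measures of Lemma~\ref{l:mu}. Taking $\beta=1$, we get a biLipschitz embedding of $\bar G$ into some $\R^N$. Let $\Phi:G\to\R^N$ be its composition with the projection, and put
\[
\rho_0(x,p)=|\Phi(x)-\Phi(p)|.
\]
Note that $d_B(b(x),b(p))\lesssim\rho_0(x,p)$.

Choose a basis $e_1,\dots,e_m$ of $\ii$ with $e_k\in V_{s_k}$ and $2\le s_1\le\dots\le s_m$. Put $s_0=1$. The span $\ii_k$ of $\{e_l;\ l>k\}$ is a graded ideal of $\g$ that contains $[\g,e_k]$. For $v\in\ii$ and $x\in G$, write $v^x_k$ for the $k$-th coordinate of $\Ad_x^{-1}v$. The matrix entries of $\Ad$ are homogeneous polynomials. So, with the convention $0^0=1$,
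\begin{equation}\label{e:Ad}
|(\Ad_{b'}e_l)^x_k|\lesssim d_B(b(x),b')^{s_k-s_l}\qquad(b'\in B,\ l<k).
\end{equation}

Let $\mathfrak m$ be a graded linear complement of $\ii$ in $\g$. For $g\in G$, let $\sigma(g)$ be the element of $\exp\mathfrak m$ with the same image $\bar g\in\bar G$ as $g$. Define $w(x,p)\in\ii$ by
\[
p=\exp(w(x,p))\,x\,\sigma(x^{-1}p).
\]
Since $\sigma(g^{-1})=\sigma(g)^{-1}$, we have $w(p,x)=-w(x,p)$. Given $x,q,p$, put $g=x^{-1}q$, $h=q^{-1}p$ and $c=w(x,q)+w(q,p)-w(x,p)$. Then
\[
\exp(\Ad_x^{-1}c)=\sigma(gh)\sigma(h)^{-1}\sigma(g)^{-1}.
\]
So $c^x_k$ is a polynomial in $(\bar g,\bar h)$, homogeneous of degree $s_k$, that vanishes when $\bar g=e$. Each of its monomials contains a coordinate of $\bar g$, and all degrees are at least $1$. Hence
\begin{equation}\label{e:c}
|c^x_k|\lesssim\rho_0(x,q)\max\{\rho_0(x,q),\rho_0(q,p)\}^{s_k-1}.
\end{equation}

Let $\eps_1,\dots,\eps_m>0$ be constants, to be chosen in this order in Lemma~\ref{l:gain}. We define functions $w_k$, $\rho_k$, $E_k$ of $(x,p)$ recursively for $k=1,\dots,m$. Let $w_k$ be the $k$-th coordinate of $w-\sum_{1\le l<k}w_lE_l$, and put
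\begin{align}
\rho_k&=\big(\rho_{k-1}^{s_k}+\eps_k|w_k|\big)^{1/s_k},\label{e:rho}\\
E_k(x,p)&=\frac12\int_B\Ad_{b'}e_k\;d\big(\mu_{b(x),\rho_k(x,p)}+\mu_{b(p),\rho_k(x,p)}\big)(b').\notag
\end{align}
Then $w_k$ is antisymmetric, and $\rho_k$ and $E_k$ are symmetric. Since $E_l\in e_l+\ii_l$, the vector $w-\sum_{l<k}w_lE_l$ lies in $\ii_{k-1}$. The adjoint action on $\ii_{k-1}/\ii_k$ is trivial. Therefore
\begin{equation}\label{e:frame}
w_k=\Big(w-\sum_{1\le l<k}w_lE_l\Big)^y_k\qquad\text{for every }y\in G.
\end{equation}

\begin{lemma}\label{l:pack}
We have $\rho_m\approx d_0$. For each $k$ there is a bound, uniform in $x$ and $t\ge0$, on the number of points $q_i$ with $\rho_k(x,q_i)\le2t$ and $\rho_k(q_i,q_j)>t$ for $i\ne j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:mu}(a) and \eqref{e:Ad}, $|E_l(x,p)^x_k|\lesssim\rho_l(x,p)^{s_k-s_l}$ for $l<k$. Also $|w_l|\lesssim\rho_l^{s_l}$. So \eqref{e:frame} gives $w_k(x,p)=w(x,p)^x_k+O(\rho_{k-1}(x,p)^{s_k})$. By induction,
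\[
\rho_k(x,p)\approx\rho_0(x,p)+\sum_{1\le l\le k}|w(x,p)^x_l|^{1/s_l}.
\]
Now $x^{-1}p=\exp(\Ad_x^{-1}w(x,p))\,\sigma(x^{-1}p)$. By homogeneity, the right side above is therefore comparable to a homogeneous distance between the images of $x$ and $p$ in $G/\exp\ii_k$. This group is doubling, and it equals $G$ when $k=m$.
\end{proof}

\subsection{Estimates for three points}
Given $x,q,p\in G$, we write
\[
a_l=\rho_l(x,q),\quad r_l=\rho_l(x,p),\quad r'_l=\rho_l(q,p),\quad R_l=\max(a_l,r_l,r'_l).
\]
These numbers are non-decreasing in $l$. For $l\ge1$ put
\[
\gamma_l=w_l(x,q)+w_l(q,p)-w_l(x,p),\qquad\nu_l=\|\mu_{b(x),r_l}-\mu_{b(q),r_l}\|.
\]
Finally put $\nu_0=U_0=0$ and
\[
u_l=a_l^{s_l}+R_l^{s_l-1}\big(|r_l-r'_l|+r_l\nu_l\big),\qquad
U_k=R_{k-1}^{s_k-s_{k-1}}(u_{k-1}+U_{k-1}).
\]
By monotonicity of $R_l$,
\begin{equation}\label{e:U}
U_k\ge R_l^{s_k-s_l}(u_l+U_l)\quad(0\le l<k),\qquad\text{and so}\qquad U_k\ge a_{k-1}^{s_k}.
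\end{equation}

\begin{lemma}\label{l:three}
For $1\le k\le m$ there is $C_k$, independent of $\eps_k,\dots,\eps_m$, such that
\begin{enumerate}
\item[(a)] $|\gamma_k|\le C_kU_k$;
\item[(b)] $U_k\le C_ka_{k-1}R_{k-1}^{s_k-1}$.
\end{enumerate}
Moreover, for some $C'_k$ independent of $\eps_{k+1},\dots,\eps_m$,
\begin{enumerate}
\item[(c)] $|r_k^{s_k}-(r'_k)^{s_k}|\le a_k^{s_k}+C'_ka_{k-1}R_{k-1}^{s_k-1}$ and $|r_k-r'_k|\le C'_ka_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We argue by induction on $k$. Apply \eqref{e:frame} with $y=x$ to the three pairs. This gives $\gamma_k=c^x_k-\sum_{1\le l<k}(T_l)^x_k$, where
\begin{align*}
T_l={}&\gamma_lE_l(x,p)+w_l(x,q)\big(E_l(x,q)-E_l(x,p)\big)\\
&+w_l(q,p)\big(E_l(q,p)-E_l(x,p)\big).
\end{align*}
All measures that occur in $T_l$ are supported within distance $O(R_l)$ of $b(x)$. By \eqref{e:Ad} and the induction hypothesis, the first two terms contribute $O(R_l^{s_k-s_l}(U_l+a_l^{s_l}))$ to $(T_l)^x_k$. The vector $2(E_l(q,p)-E_l(x,p))$ is the integral of $\Ad_{b'}e_l$ against
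\[
\zeta=(\mu_{b(q),r'_l}-\mu_{b(q),r_l})+(\mu_{b(q),r_l}-\mu_{b(x),r_l})+(\mu_{b(p),r'_l}-\mu_{b(p),r_l}).
\]
By Lemma~\ref{l:mu}(b) and $\nu_l\le2$, we have $r'_l\|\zeta\|\lesssim|r_l-r'_l|+r_l\nu_l$. Since $|w_l(q,p)|\lesssim R_l^{s_l-1}r'_l$, the third term contributes $O(R_l^{s_k-s_l}u_l)$. Finally $|c^x_k|\lesssim R_0^{s_k-1}u_0$ by \eqref{e:c}. Now (a) follows from \eqref{e:U}.

We prove (b) and (c) together by induction, starting from $|r_0-r'_0|\le a_0$. Lemma~\ref{l:mu}(b) gives $r_l\nu_l\lesssim a_0$. With the induction hypothesis, we get $u_{k-1}+U_{k-1}\lesssim a_{k-1}R_{k-1}^{s_{k-1}-1}$, which is (b). By \eqref{e:rho},
\[
|r_k^{s_k}-(r'_k)^{s_k}|\le s_kR_{k-1}^{s_k-1}|r_{k-1}-r'_{k-1}|+\eps_k|w_k(x,q)|+\eps_k|\gamma_k|.
\]
This gives the first inequality in (c). The second is trivial if $R_k=a_k$. Otherwise it follows from the first, because then $R_k^{s_k-1}|r_k-r'_k|\le|r_k^{s_k}-(r'_k)^{s_k}|$.
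\end{proof}

\subsection{WBCP for the functions $\rho_k$}
Fix a finite partition of $\R^N$ such that $\langle v,v'\rangle\ge|v||v'|/\sqrt2$ whenever $v$ and $v'$ lie in the same piece. Let $\kappa_l>0$ be constants, chosen below. Given $x$, we call a point $y$
\begin{align*}
\text{\emph{$l$-flat}}&\quad\text{if }\ \eps_l|w_l(x,y)|\le\kappa_l\,\rho_{l-1}(x,y)^{s_l},\\
\text{\emph{$l$-steep}}&\quad\text{if }\ \rho_{l-1}(x,y)^{s_l}\le\kappa_l\,\eps_l|w_l(x,y)|.
\end{align*}
These sets play the part of the parabolic regions in \cite[Section~4.1]{LR}. The \emph{$k$-type} of $y$ records the piece containing $\Phi(y)-\Phi(x)$ and, for $1\le l\le k$, the sign of $w_l(x,y)$, whether $y$ is $l$-flat, and whether $y$ is $l$-steep. There are finitely many $k$-types.

For a triple $x,q,p$, we call the level $l$ \emph{short} if $r_l\le2a_l$. We call it \emph{$\eta$-long} if $a_l<\eta r_l$ and $\nu_l=0$.

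\begin{lemma}\label{l:gain}
One can choose $\eps_k,\kappa_k>0$ for $1\le k\le m$, and $\theta_k,\eta_k\in(0,1/2]$ for $0\le k\le m$, so that the following holds. Suppose that $q$ and $p$ have the same $k$-type, that every level $l\le k$ is short or $\eta_k$-long, and that level $k$ is $\eta_k$-long. Then
\[
r_k^{s_k}-(r'_k)^{s_k}\ge\theta_k(a_k^{s_k}+U_k).
\]
\end{lemma}

\begin{proof}
For $k=0$ take $\theta_0=1/2$ and $\eta_0=1/3$. Indeed,
\[
(r'_0)^2\le r_0^2-\sqrt2\,a_0r_0+a_0^2\le(r_0-a_0/2)^2.
\]

Let $k\ge1$, suppose the constants of lower index chosen, and write $s=s_k$. If level $k-1$ is short, then $R_{k-1}\lesssim a_{k-1}$ by Lemma~\ref{l:three}(c), or by the triangle inequality when $k=1$. So Lemma~\ref{l:three}(b) gives $A$, depending only on the earlier choices, such that
\begin{equation}\label{e:short}
R_{k-1}^s+U_k\le Aa_{k-1}^s\qquad\text{if level $k-1$ is short.}
\end{equation}
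Put $\theta_k=\theta_{k-1}/8$. Choose $\eps_k$, $\kappa=\kappa_k$ and then $\eta=\eta_k\le\eta_{k-1}$ so that
\[
2\kappa+\eps_kC_k\le\theta_{k-1}/4,\qquad A\kappa\le1/2,\qquad(2\eta)^s(1+1/\kappa)\le1.
\]
Write $P=\eps_k|w_k(x,p)|$ and $Q=\eps_k|w_k(x,q)|$. By \eqref{e:U} we have $a_k^s\le Q+U_k$. So it suffices to show that $r_k^s-(r'_k)^s\ge\theta_k(Q+2U_k)$.

If $p$ is not $k$-flat, then $Q\le\eta^sr_k^s\le\eta^s(1+1/\kappa)P\le P$, so $P-|P-Q|=Q$. If $p$ is $k$-flat, then so is $q$. In that case $Q\le\kappa U_k$, and $P-|P-Q|\ge-Q\ge Q-2\kappa U_k$. The numbers $w_k(x,p)$ and $w_k(x,q)$ have the same sign, so $\eps_k|w_k(q,p)|\le|P-Q|+\eps_kC_kU_k$. In both cases we obtain
\begin{equation}\label{e:gain}
r_k^s-(r'_k)^s\ge r_{k-1}^s-(r'_{k-1})^s+Q-\tfrac14\theta_{k-1}U_k.
\end{equation}

Suppose that level $k-1$ is $\eta$-long, and put $\Gamma=r_{k-1}^{s_{k-1}}-(r'_{k-1})^{s_{k-1}}$. By induction, $\Gamma\ge\theta_{k-1}(a_{k-1}^{s_{k-1}}+U_{k-1})$. In particular $R_{k-1}=r_{k-1}$ and $\Gamma\ge R_{k-1}^{s_{k-1}-1}|r_{k-1}-r'_{k-1}|$. Since $\nu_{k-1}=0$, it follows that $u_{k-1}+U_{k-1}\le2\Gamma/\theta_{k-1}$. Hence
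\[
r_{k-1}^s-(r'_{k-1})^s\ge R_{k-1}^{s-s_{k-1}}\Gamma\ge\tfrac12\theta_{k-1}U_k.
\]
The right side of \eqref{e:gain} is then at least $Q+\theta_{k-1}U_k/4$, which is enough.

Suppose that level $k-1$ is short. Then $r_{k-1}\le2a_k<2\eta r_k$, so $r_{k-1}^s\le(2\eta)^s(r_{k-1}^s+P)$. By the choice of $\eta$, the point $p$ is $k$-steep. Hence so is $q$, and \eqref{e:short} gives $R_{k-1}^s+U_k\le Q/2$. The right side of \eqref{e:gain} is then at least $Q/2\ge(Q+2U_k)/4$.
\end{proof}

\begin{proposition}\label{p:rho}
With these constants, each $\rho_k$ has WBCP.
\end{proposition}

\begin{proof}
Suppose that $\rho_k$ has arbitrarily large configurations $(x;q_1,\dots,q_n)$. We may assume that the $q_i$ have the same $k$-type and that $\rho_k(x,q_i)$ is non-decreasing in $i$. Write $t_{l,i}=\rho_l(x,q_i)$ and $\eta=\eta_k$. For $i<j$ and $l\le k$, exactly one of the following holds:
\[
\text{(A)}\ \ t_{l,j}\le2t_{l,i};\qquad
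\text{(B)}\ \ 2t_{l,i}<t_{l,j}\le t_{l,i}/\eta;\qquad
\text{(C)}\ \ t_{l,i}<\eta t_{l,j}.
\]
By Ramsey's theorem we may assume that the alternative depends only on $l$, with $n$ still as large as we wish. Alternative (B) would give $2^{n-1}<1/\eta$, so it does not occur. Alternative (A) does not occur for $l=k$, by Lemma~\ref{l:pack} with $t=t_{k,1}$.

Put $q=q_1$, and let $l\ge1$ be a level with alternative (C). The numbers $t_{l,j}$ more than double at each step, and $t_{l,1}\gtrsim d_B(b(x),b(q))$. By Lemma~\ref{l:mu}(c), the number of $j$ with $\mu_{b(x),t_{l,j}}\ne\mu_{b(q),t_{l,j}}$ is bounded independently of the configuration. So there is $j\ge2$ such that, for $p=q_j$, every level with alternative (C) is $\eta$-long. The other levels are short. Lemma~\ref{l:gain} gives $\rho_k(q,p)\le\rho_k(x,p)$, a contradiction.
\end{proof}

\subsection{The triangle inequality}\label{ss:tri}

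\begin{proof}[Proof of Theorem~\ref{t:pos}]
Put $\tilde\rho_0=\rho_0$ and $\tilde\rho_k=\max(\Lambda_k\tilde\rho_{k-1},\rho_k)$, with constants $\Lambda_k\ge1$. Then $\tilde\rho_k\approx\rho_k$, and $\tilde\rho_k$ has WBCP by Proposition~\ref{p:rho} and Lemma~\ref{l:max}.

Suppose that $\tilde\rho_{k-1}$ satisfies the triangle inequality. We claim that $\tilde\rho_k$ does too, if $\Lambda_k$ is large. Let $\alpha=\tilde\rho_k(x,q)$ and $\alpha'=\tilde\rho_k(q,p)$. We only need $r_k\le\alpha+\alpha'$, and by symmetry we may assume $\alpha\le\alpha'$. We have $a_{k-1}\le\alpha/\Lambda_k$ and $R_{k-1}\le2\alpha'/\Lambda_k$. Write $s=s_k\ge2$ and choose $\Lambda_k$ with $2^{s-1}C'_k\Lambda_k^{-s}\le2$. Lemma~\ref{l:three}(c) gives
\[
r_k^s\le(\alpha')^s+\alpha^s+2\alpha(\alpha')^{s-1}\le(\alpha+\alpha')^s.
\]
This proves the claim. By Lemma~\ref{l:pack}, $\tilde\rho_m$ is an admissible distance. It has WBCP, and hence BCP.
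\end{proof}

\section{Graded groups with diverging lines}\label{s:neg}

We treat left-invariant quasi-distances first, as the mechanism is easier to see there. The two subsections are logically independent.

\subsection{Left-invariant quasi-distances}

\begin{theorem}\label{t:neginv}
Let $G$ be a graded group with $[V_t,V_s]\ne\{0\}$ for some $t<s$. Then no left-invariant admissible quasi-distance on $G$ has WBCP.
\end{theorem}

\begin{proof}
Divide all degrees by $t$ and raise all quasi-distances to the power $t$. We may thus assume $t=1<s$. Choose $X\in V_1$ and $Y\in V_s$ with $[X,Y]\ne0$. Put $\nn=\bigoplus_{u\ge s}V_u$ and $H=\exp(\R X\oplus\nn)$. Let $\xi:H\to\R$ be the homomorphism with kernel $\exp\nn$ and $\xi(\exp\tau X)=\tau$.

Suppose that $d$ is left-invariant, has WBCP, and satisfies $d_0/L\le d\le Ld_0$. Let $F\subset\{\xi>0\}$ be a set of largest cardinality such that $d(h,h')>\max\{d(e,h),d(e,h')\}$ for distinct $h,h'\in F$. It is finite and non-empty. Put $r_F=\max_{h\in F}d(e,h)$. If $x,p\in H$ satisfy $\xi(x)<\xi(p)$ and $d(x,p)>r_F$, then
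\begin{equation}\label{e:step}
d(xh,p)\le d(x,p)\qquad\text{for some }h\in F,
\end{equation}
since otherwise we could add $x^{-1}p$ to $F$.

Next we show that long products of elements of $F$ follow an $X$-line. Fix $C$. We claim that, for $n\le CR$ and $h_1,\dots,h_n\in F$,
\begin{equation}\label{e:line}
\delta_{1/R}(h_1\cdots h_n)=k\exp(\tau_nX),\qquad\tau_i:=\xi(h_1\cdots h_i)/R,
\end{equation}
where $k\to e$ uniformly as $R\to\infty$. Write $h_i=k_i\exp(\xi(h_i)X)$ with $k_i\in\exp\nn$. Then $k$ is the product of the elements $\exp(\tau_{i-1}X)\,\delta_{1/R}(k_i)\exp(-\tau_{i-1}X)$. The $\tau_i$ are bounded. So, in a left-invariant Riemannian metric, each factor is at distance $O(R^{-s})$ from $e$, and $k$ is at distance $O(R^{1-s})$. This proves the claim.

Fix $T>0$, and fix $\theta\in(0,1)$ outside the countable group generated by $\xi(F)$. Start from
\[
x=e,\qquad p=\exp(R^sY)\exp(\theta X).
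\]
As long as $\min\{\xi(x),\xi(p)\}<TR$ and $d(x,p)>r_F$, take the point with the smaller value of $\xi$ and move it as in \eqref{e:step}. By the choice of $\theta$ there is never a tie. The difference $\xi(x)-\xi(p)$ stays bounded independently of $R$, and each move increases the sum by at least $\min\xi(F)$. So the process stops after $O(R)$ moves.

By \eqref{e:line} and the continuity of $d_0$, we have at every stage, uniformly as $R\to\infty$,
\[
d_0(x,p)/R=\varphi(\xi(x)/R)+o(1),
\]
with $\varphi$ as in \eqref{e:phi}. Since $\varphi$ has a positive minimum on $[0,T+1]$, the condition $d(x,p)>r_F$ never fails when $R$ is large. So the process stops with $\xi(x)/R=T+o(1)$. As $d(x,p)$ has never increased, $\varphi(T)\le L^2\varphi(0)$. This is false for large $T$.
\end{proof}

\subsection{Arbitrary distances}

\begin{theorem}\label{t:neg}
Let $G$ be a homogeneous group with $[V_1,\ii]\ne\{0\}$. Then no admissible distance on $G$ has WBCP.
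\end{theorem}

Fix $X\in V_1$ and $Y\in\ii$ with $[X,Y]\ne0$, and let $\xi$ and $S$ be as in Section~\ref{ss:diff}. Fix $L\ge1$. Let $\mathcal D$ be the set of all distances $d$ on $G$ with $d_0/L\le d\le Ld_0$. By the Arzel\`a--Ascoli theorem, $\mathcal D$ is compact for locally uniform convergence.

A \emph{fan} for $d$ at $x$ is a finite set $F\subset S\cap\{\xi>0\}$ such that
\[
d(xh,xh')>\max\{d(x,xh),d(x,xh')\}\qquad\text{for distinct }h,h'\in F.
\]
Theorem~\ref{t:neg} follows once we prove, for every $n$, the statement
\begin{center}
$(\mathrm P_n)$\quad every $d\in\mathcal D$ has a fan of cardinality $n$ at some point.
\end{center}
The statement $(\mathrm P_1)$ is trivial. Because $(\mathrm P_n)$ concerns all of $\mathcal D$, it improves itself as follows.

\begin{lemma}\label{l:spread}
Assume $(\mathrm P_n)$. There is $\eta>0$ such that, for every $d\in\mathcal D$ and a.e.\ $x$, every neighborhood of $e$ contains a fan for $d$ at $x$ of cardinality $n$ whose elements satisfy $\xi(h)\ge\eta\|h\|$.
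\end{lemma}

\begin{proof}
For fixed $F$, being a fan is an open condition on $(d,x)$. By compactness there are finitely many sets $F_a$ of cardinality $n$ and non-empty open balls $W_a$ with the following property: for each $d\in\mathcal D$ there is $a$ such that $F_a$ is a fan for $d$ at every point of $W_a$. Let $\eta$ be the minimum of $\xi(h)/\|h\|$ over $\bigcup_aF_a$. This ratio is invariant under dilations.

Let $d\in\mathcal D$, $g\in G$ and $\lambda>0$. The distance $(y,y')\mapsto d(g\delta_\lambda y,g\delta_\lambda y')/\lambda$ belongs to $\mathcal D$. So, for some $a$, the set $\delta_\lambda F_a$ is a fan for $d$ at every point of $g\delta_\lambda W_a$. Let $O_j$ be the open set of points at which some $\delta_\lambda F_a$ with $\lambda<1/j$ is a fan for $d$. We have shown that $O_j$ has positive lower density at every $g\in G$. By the Lebesgue density theorem its complement is null. Every $x\in\bigcap_jO_j$ has the required property.
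\end{proof}

From now on we assume $(\mathrm P_n)$, and we suppose that some $d\in\mathcal D$ has no fan of cardinality $n+1$ at any point. We shall reach a contradiction.

We need information on $d(x,p)$ for $p\in xS$. Such pairs may form a null set, so we cannot simply differentiate $d$. Instead we use infimal convolutions, a device familiar from the theory of viscosity solutions. For a locally Lipschitz $\psi:G\to[0,\infty)$ put
\[
f_\psi(x)=\min_{p\in xS}\big(d(x,p)+\psi(p)\big).
\]
The minimum is attained, and every minimizer satisfies $d(x,p)\le\psi(x)$. Since $S$ is normal, $p\in xS$ implies $pg\in xgS$. Also $d(xg,pg)\le d(x,p)+2L\|g\|$. It follows that $f_\psi$ is locally Lipschitz.

\begin{lemma}\label{l:mono}
Let $O$ be an open set such that every $x\in O$ has a minimizer $p\ne x$ with $\xi(p)\ge\xi(x)$. Then $f_\psi$ is non-increasing along each segment $t\mapsto y\exp(tX)$ contained in $O$.
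\end{lemma}

\begin{proof}
Let $x\in O$ satisfy the conclusions of Lemma~\ref{l:spread} and of Proposition~\ref{p:pansu} for $f_\psi$. Let $p$ be a minimizer as in the hypothesis. Let $F$ be a fan given by Lemma~\ref{l:spread}, so small that $d(x,xh)<d(x,p)$ for $h\in F$.

Suppose that $d(xh,p)>d(x,p)$ for all $h\in F$. All these strict inequalities persist when $p$ is replaced by $p'=p\exp(\eps X)$ with $\eps>0$ small. Since $x^{-1}p'\in S$ and $\xi(x^{-1}p')>0$, the set $F\cup\{x^{-1}p'\}$ is then a fan of cardinality $n+1$. This is excluded.

So $d(xh,p)\le d(x,p)$ for some $h\in F$. As $p\in xhS$, we get $f_\psi(xh)\le f_\psi(x)$. This happens for arbitrarily small $h\in S$ with $\xi(h)\ge\eta\|h\|>0$. Hence $Xf_\psi(x)\le0$ by Proposition~\ref{p:pansu}. Thus $Xf_\psi\le0$ a.e.\ in $O$. Fubini's theorem gives the conclusion for almost every segment, and continuity gives it for all.
\end{proof}

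\begin{lemma}\label{l:catch}
If $z\in xS$ and $\tau=\xi(z)-\xi(x)>0$, then $d(x\exp(\tau X),z)\le d(x,z)$.
\end{lemma}

\begin{proof}
Take $\psi=2d(\cdot,z)$ and put $x_t=x\exp(tX)$. For all $y$ and $p$,
\[
d(y,p)+\psi(p)\ge d(y,z)+d(p,z).
\]
Since $z\in x_tS$, this gives $f_\psi(x_t)=d(x_t,z)$. It also shows that every minimizer $p$ for a point $y$ satisfies $d(p,z)\le f_\psi(y)-d(y,z)$. The right side is continuous in $y$ and vanishes at $x_t$. So if $0\le t<\tau$ and $y$ is close to $x_t$, then $\xi(p)>\xi(y)$. By Lemma~\ref{l:mono}, $d(x_t,z)$ is non-increasing on $[0,\tau)$. We conclude by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Consider the line $\ell=\exp(Y)\exp(\R X)$. Suppose that $d(\exp(TX),\exp(Y)\exp(tX))\le c$. Applying $\xi$ gives $|t-T|\lesssim c$, and hence $\varphi(T)\lesssim c$. Since $\varphi(T)\to\infty$, we can fix $T>0$ such that
\begin{equation}\label{e:far}
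\dist_d(\exp(TX),\ell)>d(e,\exp Y).
\end{equation}
With a Euclidean norm on $\g$, put
\[
\chi(p)=\big|\log\big(p\exp(-\xi(p)X)\big)-Y\big|^2.
\]
This function is smooth, hence locally Lipschitz. It is right-invariant under $\exp(\R X)$, and its zero set is $\ell$. Take $\psi=A\chi$ with $A$ large.

Every $x$ has a minimizer $p$ with $\xi(p)\ge\xi(x)$. Indeed, let $p$ be a minimizer with $\tau=\xi(x)-\xi(p)>0$. Then $p\exp(\tau X)$ is also a minimizer, by Lemma~\ref{l:catch} and the invariance of $\chi$.

On the segment $\{\exp(tX);\ 0\le t\le T\}$ we have $\psi=A|Y|^2$, whereas $f_\psi\le d(\cdot,\exp Y)$ because $\exp Y\in S$. So for large $A$ the segment lies in the open set $\{f_\psi<\psi\}$. On that set no point is its own minimizer. Lemma~\ref{l:mono} now gives
\[
f_\psi(\exp TX)\le f_\psi(e)\le d(e,\exp Y).
\]
Thus there are points $p_A$ with $d(\exp(TX),p_A)+A\chi(p_A)\le d(e,\exp Y)$. As $A\to\infty$ they accumulate at a point of $\ell$, which contradicts \eqref{e:far}. Hence $(\mathrm P_n)$ implies $(\mathrm P_{n+1})$, and the theorem follows.
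\end{proof}

\section{Differentiation of measures}\label{s:diff}

A distance is \emph{$\sigma$-finite dimensional} if the space is a countable union of sets $E$ with the following property: for some $r_E>0$, the families of Besicovitch balls with centers in $E$ and radii less than $r_E$ have bounded cardinality. WBCP clearly implies this.

\begin{theorem}[Preiss \cite{Pre}]\label{t:preiss}
In a complete separable metric space, $\sigma$-finite dimensionality is equivalent to the validity of the differentiation theorem for all locally finite Borel measures.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Admissible distances are complete and separable. Theorem~\ref{t:pos} gives (i)$\Rightarrow$(ii), Theorem~\ref{t:preiss} gives (ii)$\Rightarrow$(iii), and (ii)$\Rightarrow$(iv) is trivial.

Assume (iii) or (iv). Then there is a set $E$ of positive outer measure with a distance, biLipschitz equivalent to $d_0$, whose small configurations have bounded size. In case (iii), take one of the sets given by Theorem~\ref{t:preiss}. In case (iv), pull back the distance of the target. The set $\overline E$ has a density point, and $G$ is tangent to itself there. Lemma~\ref{l:blow} gives an admissible distance with WBCP, so (i) holds by Theorem~\ref{t:neg}.
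\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}]
If $G$ has commuting different layers, the required quasi-distances and distances exist by \cite[Theorems~1.2 and~1.6]{LR}. The converse for BCP is Theorem~\ref{t:neginv}. Suppose finally that the differentiation theorem holds for all locally finite Borel measures for a left-invariant admissible distance. As above, Theorem~\ref{t:preiss} and Lemma~\ref{l:blow} give a left-invariant admissible distance with WBCP, and Theorem~\ref{t:neginv} applies.
\end{proof}

\section{Sub-Riemannian distances}\label{s:sr}

Let $(M,d_M)$ be a compact connected sub-Riemannian manifold with smooth bracket-generating distribution $\Delta$. It is \emph{equiregular} if, for each $j$, the brackets of length at most $j$ span a subbundle of constant rank. Its \emph{step} is the least $j$ for which this subbundle is $TM$. Riemannian volume is doubling for $d_M$ \cite{NSW}. At every point, a stratified group of the same step is tangent to $M$ \cite{Mit,Bel}.

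\begin{proof}[Proof of Theorem~\ref{t:sr}]
The second condition implies the third by Theorem~\ref{t:preiss}. If the third holds, Theorem~\ref{t:preiss} and Lemma~\ref{l:blow} give an admissible distance with WBCP on some tangent group. By Corollary~\ref{c:strat} the step is at most $2$.

Assume now that the step is at most $2$, and embed $M$ smoothly in $\R^N$. Let $Z_1,\dots,Z_n$ be a local frame of $TM$ whose first $r$ fields span $\Delta$. The ball-box theorem \cite{NSW} states that, for small $t$ and locally uniformly in $x$, the point $p=\exp(\sum t_iZ_i)(x)$ satisfies
\[
d_M(x,p)\approx\sum_{i\le r}|t_i|+\sum_{i>r}|t_i|^{1/2}.
\]
We have $p=x+\sum t_iZ_i(x)+O(|t|^2)$. Let $\Pi_x$ be the orthogonal projection of $\R^N$ onto $\Delta_x^\perp$, and put
\[
\rho_0(x,p)=|p-x|,\qquad(w_1,\dots,w_N)(x,p)=\tfrac12(\Pi_x+\Pi_p)(p-x).
\]
The last vector is antisymmetric and equals $\Pi_x(p-x)+O(|p-x|^2)$. By compactness, $d_M\approx\rho_0+\sum_k|w_k|^{1/2}$ on $M\times M$. Define $\rho_k$ by \eqref{e:rho} with $s_1=\dots=s_N=2$, so that $\rho_N\approx d_M$. Use the notation of Section~\ref{s:pos}, with $\Phi$ the inclusion and all $\nu_l=0$. A direct computation gives
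\[
(\gamma_1,\dots,\gamma_N)=\tfrac12(\Pi_q-\Pi_p)(q-x)+\tfrac12(\Pi_q-\Pi_x)(p-q).
\]
Hence $|\gamma_k|\lesssim|q-x|\,|p-q|\le U_1\le U_k$, which is Lemma~\ref{l:three}(a).

The packing bound of Lemma~\ref{l:pack} also holds. It is trivial for $t=0$, so let $t>0$ and $\delta>0$. Among sufficiently many points with $\rho_k(x,\cdot)\le2t$, there are two, $q$ and $p$, with $|p-q|\le\delta t$ and $|w_l(x,p)-w_l(x,q)|\le\delta t^2$ for $l\le k$. The number of points needed does not depend on $x$ or $t$. The bound on $\gamma_l$ gives $|w_l(q,p)|\lesssim\delta t^2$, so $\rho_k(q,p)\le t$ if $\delta$ is small.

When all $\nu_l$ vanish, these two facts are all that is used in the proofs of Lemma~\ref{l:three}(b,c), Lemma~\ref{l:gain} and Proposition~\ref{p:rho}, and in Section~\ref{ss:tri}. So $\tilde\rho_N$ is a distance with WBCP, biLipschitz equivalent to $d_M$. It is doubling, and therefore satisfies BCP.
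\end{proof}

\section{Final remarks}

\subsection{Left-invariance is a real restriction}
Grade the first Heisenberg algebra, with $[X,Y]=Z$, by giving $X,Y,Z$ the degrees $1,\alpha,1+\alpha$, where $\alpha>1$. Then $\ii=\R Z$ is central. By Theorem~\ref{t:main} this group has an admissible distance with BCP. By Theorem~\ref{t:inv} no such distance, or even quasi-distance, is left-invariant.

\subsection{The triangle inequality}
Every homogeneous group has a continuous admissible quasi-distance with BCP \cite[Proposition~8.1]{LR}. So the triangle inequality cannot be dropped from Theorem~\ref{t:neg}, and left-invariance cannot be dropped from Theorem~\ref{t:neginv}. Of the questions in \cite[Section~8.1]{LR}, one is not decided here: whether such a quasi-distance can always be chosen one-homogeneous under all dilations, with no invariance under translations.

\end{document}
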